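\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\hh}{\mathbf h}
\newcommand{\DD}{\mathbf D}
\newcommand{\ff}{\mathbf f}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}

\title[The honeycomb problem for nonlocal perimeters]{Improved convergence for nonlocal perimeters\\ and the honeycomb problem}
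\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the regular hexagonal honeycomb has least fractional $s$-perimeter among all periodic tilings of the plane with $N$ cells of unit area per period, provided $s$ is close enough to $1$ in terms of $N$. The lattice of periods is free and the cells are arbitrary measurable sets. In particular, for $s$ close to $1$ the regular hexagon is the unique optimal fundamental domain of a planar lattice. The result comes with a sharp quadratic stability inequality, and also holds for the heat content at small times. It is deduced from an improved convergence theorem for nonlocal tilings, which in turn rests on a calibration of the $120$ degree junction for the Gaussian kernel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
By a theorem of Hales \cite{Hales}, regular hexagons divide the plane into cells of unit area with least perimeter. We are concerned with the same problem when the cost of a cell is its fractional perimeter \cite{CRS},
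\[
\Per_s(E)=\int_E\int_{\R^2\setminus E}\frac{dx\,dy}{|x-y|^{2+s}}\,,\qquad s\in(0,1)\,,
\]
or a similar nonlocal energy. As $s\to1$, a multiple of $(1-s)\Per_s$ converges to the perimeter, so one expects optimal tilings to be close to the honeycomb. Our goal is to show that, for periodic tilings, they are {\it equal} to it.

The strategy is that of {\it improved convergence to a singular limit}, introduced for bubble clusters by Cicalese, Leonardi and Maggi \cite{CLM}. They show that almost-minimizing planar clusters which converge in $L^1$ are small deformations of their limit, and that these deformations are normal except near the triple junctions, where a separate construction is needed. A question about arbitrary sets then becomes a question about functions on the limit network. We prove a statement of this kind for nonlocal energies. No regularity of the cells is assumed or proved, and the normal displacement is obtained as a weak limit. The separate argument needed at the junctions is an explicit calibration.

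\subsection{Periodic tilings and earlier work}
An {\it $N$-periodic tiling} $\T$ consists of a lattice $\Lambda\subset\R^2$ and measurable sets $E_1,\dots,E_N$ of unit area whose translates $E_i+\lambda$, $\lambda\in\Lambda$, partition $\R^2$ up to null sets. These translates are the {\it cells} of $\T$. They need not be connected or bounded. When $N=1$, $E_1$ is just a fundamental domain of a unimodular lattice. The known results fall into three groups.

\medskip\noindent{\it (A) The perimeter}: Least-perimeter fundamental domains were studied by Choe \cite{Choe}, and Hales's theorem covers every $N$. Caroccia and Maggi \cite{CM} used \cite{CLM} to prove a sharp quantitative form of Hales's theorem on a fixed torus. For large planar clusters see \cite{CDM}.

\medskip\noindent{\it (B) Nonlocal lattice tilings}: Cesaroni, Fragal\`a and Novaga \cite{CFN} proved the existence of optimal fundamental domains for a large class of kernels, and raised the question of the optimality of the regular hexagon. This is the closest earlier work. We are not aware of any kernel for which that question has been answered. Even among polygons the situation is delicate, since regular polygons with five or more sides may or may not be optimal, depending on the kernel \cite{BBF}.

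\medskip\noindent{\it (C) Nonlocal clusters and perturbation arguments}: Fractional clusters were studied in \cite{CoM}, and \cite{CN} shows that for $s$ close to $1$ the only singular minimizing cone in the plane is the $120$ degree junction. Exact minimality in perturbed isoperimetric problems has been deduced from improved convergence when the limit is a ball \cite{KM,F2M3}.

\subsection{A honeycomb theorem for nonlocal perimeters}
Set $K(z)=e^{-|z|^2/2}/2\pi$ and $K_\s(z)=\s^{-2}K(z/\s)$. Given a measure $\nu\ge0$ on $(0,\infty)$, let
\[
P^\s(E)=\int_E\int_{\R^2\setminus E}K_\s(x-y)\,dx\,dy\,,\qquad P_\nu(E)=\int_0^\infty\frac{P^\s(E)}\s\,d\nu(\s)\,.
\]
Thus $P^\s(E)$ is the heat lost by $E$ in time $\s^2/2$.

\begin{definition}
We say that $\nu$ is {\it $\de$-concentrated} if
\[
\int_0^\infty\min\{1,1/\s\}\,d\nu=1\,,\qquad\int_{(\de,\infty)}\min\{1,1/\s\}\,d\nu\le\de\,.
\]
\end{definition}

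Let $H$ be a regular hexagon of unit area centered at the origin. The {\it deficit} and the {\it asymmetry} of $\T$ are
\[
\E_\nu(\T)=\sum_{i=1}^NP_\nu(E_i)-N\,P_\nu(H)\,,\qquad
\alpha(\T)=\min\sum_{i=1}^N|E_i\Delta(x_i+RH)|\,,
\]
where the minimum is over rotations $R$ and points $x_i\in\R^2$.

\begin{theorem}[Nonlocal honeycomb theorem]\label{thm main}
For every $N\ge1$ there exist $\de,c>0$ with the following property. If $\nu$ is $\de$-concentrated and $\T$ is an $N$-periodic tiling, then
\[
\E_\nu(\T)\ge c\,\alpha(\T)^2\,.
\]
In particular, $\sum_iP_\nu(E_i)$ is minimized exactly by the tilings made of regular hexagons.
\end{theorem}

The Dirac mass at $\s\le\de<1$ is $\de$-concentrated. So is $\nu_s=s(1-s)\s^{-s}d\s$ when $1-s\,\de^{1-s}\le\de$, and
\[
P_{\nu_s}=\frac{2^{s/2}\,\Gamma(1+s/2)}{2\pi}\,s(1-s)\Per_s\,.
\]

\begin{corollary}
For every $N\ge1$ there exist $s_0<1$ and $\s_0,c>0$ such that, for every $N$-periodic tiling, every $s\in(s_0,1)$ and every $\s\in(0,\s_0)$,
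\begin{align*}
\sum_{i=1}^N\Per_s(E_i)&\ge N\Per_s(H)+\frac{c}{1-s}\,\alpha(\T)^2\,,\\
\sum_{i=1}^NP^\s(E_i)&\ge N\,P^\s(H)+c\,\s\,\alpha(\T)^2\,.
\end{align*}
\end{corollary}

\begin{remark}
The case $N=1$ answers the question of \cite{CFN} for these kernels. The exponent $2$ is optimal, as the hexagons $H^\xi$ defined below show (Lemma \ref{lemma hex}). We do not obtain the honeycomb inequality for all $s\in(0,1)$, nor for non-periodic tilings: the threshold $s_0$ comes from a compactness argument and may depend on $N$.
\end{remark}

\subsection{An improved convergence theorem for nonlocal tilings}
Since the lattice is free, we compare $\T$ with a honeycomb having the same periods. Fix unit vectors $\tau_1,\tau_2,\tau_3$ with zero sum, and assume that the sides of $H$, of length $\ell_0$, are parallel to them. For small $\xi\in\R^3$ set $\ell_i=\ell_0+\xi_i$ and
\[
H^\xi=\Big\{\sum_{i=1}^3t_i\,\ell_i\,\tau_i:|t_i|\le\frac12\Big\}\,.
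\]
We only consider those $\xi$ for which $|H^\xi|=1$. This hexagon has angles of $120$ degrees, and tiles the plane by the lattice $L^\xi$ generated by the vectors $\ell_i\tau_i-\ell_j\tau_j$. We write $H_a=a+H^\xi$ for $a\in L^\xi$, and $\Gamma^\xi=\bigcup_a\pa H_a$.

\begin{definition}
An $N$-periodic tiling is {\it marked by $\xi$} if $\Lambda\subset L^\xi$ and its cells are listed as $\{E_a\}_{a\in L^\xi}$, with $E_{a+\lambda}=E_a+\lambda$ for $\lambda\in\Lambda$. In this case we set $M=\sum_{a\in L^\xi/\Lambda}|E_a\setminus H_a|$.
\end{definition}

Each edge $e$ of $\Gamma^0$ is given a unit tangent $t_e$ and the normal $n_e=t_e^\perp$. Primes denote derivatives along $t_e$, and $\sum_e$ is a sum over the edges modulo the periods. We set $c_0=(2\pi)^{-1/2}$.

\begin{theorem}[Improved convergence for nonlocal tilings]\label{thm ic}
Let $\nu_k$ be $\de_k$-concentrated, with $\de_k\to0$, and let $\T_k$ be $N$-periodic tilings with $\limsup_k\E_{\nu_k}(\T_k)\le0$. Then, up to subsequences and rigid motions, the following hold.
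\begin{enumerate}
\item[(i)] $\T_k$ is marked by $\xi_k$, with $\xi_k\to0$, $M_k\to0$ and $\Lambda_k\to\Lambda\subset L^0$.
\item[(ii)] If $M_k>0$ and $\sup_kM_k^{-2}\E_{\nu_k}(\T_k)<\infty$, then there is a $\Lambda$-periodic normal vector field $\ff=f_e\,n_e$ on $\Gamma^0$ such that, for every cell, with outer normal $n_a$,
\begin{equation}\label{weak}
M_k^{-1}\big(1_{E_a}-1_{H_a}\big)\stackrel{*}{\rightharpoonup}(\ff\cdot n_a)\,\HH^1\llcorner\pa H_a\,.
\end{equation}
Moreover
\begin{equation}\label{constraints}
\sum_e\int_e|\ff|=1\,,\qquad\sum_e\int_e\ff=0\,,\qquad\int_{\pa H_a}\ff\cdot n_a=0\quad\forall a\,.
\end{equation}
\item[(iii)] In the situation of {\rm(ii)}, let $X_k$ be smooth, $\Lambda_k$-periodic, divergence-free vector fields, converging smoothly to $X$, with $\nabla X_k$ antisymmetric within a fixed distance of the vertices of $\Gamma^{\xi_k}$. If $\Phi^k_t$ is the flow of $X_k$, then
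\[
\lim_{k\to\infty}\frac1{M_k}\,\frac{d}{dt}\Big|_{t=0}\E_{\nu_k}\big(\Phi^k_t(\T_k)\big)=-2c_0\sum_e\int_ef_e\,(X\cdot n_e)''\,.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The main difficulty is that $M_k$ bears no relation to the range of the kernel. A junction has an energy of its own at that range, and it could a priori be lowered by changing the junction at a scale which the perimeter does not see. For a half-space the analogous possibility is excluded by the monotonicity of the set along lines, as in the calibrations of Cabr\'e \cite{Cabre} and Pagliari \cite{Pagliari}. For the junction we combine monotonicity with a second fact, already behind the paired calibrations of Lawlor and Morgan \cite{LM}: the map sending each sector to its bisecting vector is a gradient. This leads to a function which has to be positive definite, and we prove that it is (Lemma \ref{lemma cal}). The linearization of the first variation then follows the pattern of De Giorgi and Simon \cite{Simon}.
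\end{remark}

\subsection{Organization of the paper}
Section \ref{sec prel} collects preliminary facts. The calibration is constructed in section \ref{sec cal}, and used in section \ref{sec energy} to prove an energy inequality for marked tilings. Theorem \ref{thm ic} is proved in section \ref{sec ic} and Theorem \ref{thm main} in section \ref{sec app}. Appendix \ref{app} derives the form of Hales's theorem that we need.

\section{Notation and preliminaries}\label{sec prel}
We write $B_{x,r}$ for open disks, $B_r=B_{0,r}$, $x^\perp$ for the counterclockwise rotation of $x$ by a right angle, and $P(E)$ for the perimeter. Unless otherwise stated, $C$ and $c$ are positive constants depending on $N$ only.

\subsection{Heat content}
Let $|E|<\infty$. Since $P^\s(E)=\int K(z)\,|E\setminus(E+\s z)|\,dz$ and $z\mapsto|E\setminus(E+z)|$ is subadditive, one has (cf.\ \cite{EO})
\begin{equation}\label{subadd}
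P^{j\s}(E)\le j\,P^\s(E)\,,\qquad j=1,2,\dots
\end{equation}
Moreover, see \cite{MPPP},
\begin{equation}\label{bbm}
\|1_E-K_\s*1_E\|_{L^1}=2P^\s(E)\,,\qquad\lim_{\s\to0}\frac{P^\s(E)}\s=c_0\,P(E)\in[0,\infty]\,.
\end{equation}
The same facts hold on a flat torus, with the periodized kernel.

\subsection{Equiangular hexagons}
Every unimodular lattice close to $L^0$ is, after a small rotation, of the form $L^\xi$ with $\xi$ small. To see this, join the vertices of an almost equilateral lattice triangle to its Fermat point. From now on $|\xi|$ is below a small absolute constant, and $\varphi_a=K_\s*1_{H_a}$.

\begin{lemma}\label{lemma hex}
{\rm(i)} If $\nu$ is $\de$-concentrated and $\de$ is small, then
\[
|P_\nu(H)-c_0P(H)|\le C\de\,,\qquad c\,|\xi|^2\le P_\nu(H^\xi)-P_\nu(H)\le C\,|\xi|^2\,.
\]
{\rm(ii)} On the common edge of $H_a$ and $H_b$ one has $|\varphi_a-\varphi_b|\le C\,|\xi|\min\{\s^2,1\}$.
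\end{lemma}

\begin{proof}
(i) The function $\int_0^\s K_r\,r\,dr=g(|z|/\s)$ has Laplacian $K_\s-\de_0$. Here $g(|t|)$ is integrable on $\R$ with integral $c_0$, smooth for $t\ne0$, and has Gaussian decay with all its derivatives. Hence
\[
P^\s(H^\xi)=\iint_{\pa H^\xi\times\pa H^\xi}g(|x-y|/\s)\,n(x)\cdot n(y)\,.
\]
Let $\s\le1$. Up to errors which are $O(\s^2)$ in $C^2$ as functions of $\xi$, a side of length $\ell$ paired with itself contributes $c_0\s\ell$, and a pair of distinct sides contributes nothing. (For adjacent sides, the integral over the two half-lines containing them is a constant times $\s^2$, because the angle is fixed.) If $\s\ge1$, then $P^\s(H^\xi)$ is bounded in $C^2$. Therefore $\|P_\nu(H^\xi)-c_0P(H^\xi)\|_{C^2}\le C\de$. Both functions are symmetric in $(\ell_1,\ell_2,\ell_3)$, so they are critical at $\xi=0$ on the surface $\{|H^\xi|=1\}$. It remains to note that on this surface $P(H^\xi)^2=8\sqrt3+2\sum_{i<j}(\ell_i-\ell_j)^2$.

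(ii) On the common edge, $\varphi_b=K_\s*1_{H'}$, where $H'$ is the reflection of $H_b$ in that edge. The set $H_a\Delta H'$ has area at most $C|\xi|$ and lies at distance at least $c$ from the edge.
\end{proof}

\subsection{Hales's theorem}
The following consequence of \cite{Hales} is proved in Appendix \ref{app}.

\begin{proposition}\label{prop hales}
Given a lattice $\Lambda$ and $B>0$, the following holds for every large integer $n$. If $F_1,\dots,F_m$ is a partition of $\R^2/n\Lambda$ into sets of unit area with $P(F_j)\le B$, then $\sum_jP(F_j)\ge m\,P(H)$. If equality holds, then the $F_j$ are the cells of a regular honeycomb.
\end{proposition}

\section{A calibration for the triple junction}\label{sec cal}
In this section $\{i,j,k\}=\{1,2,3\}$, and $A_i$ is the open sector of $120$ degrees spanned by $-\tau_j$ and $-\tau_k$. The map $Y:\R^2\to\R^3$ is equal to $e_i$ on $A_i$.

\subsection{Construction of the kernels}

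\begin{lemma}\label{lemma cal}
There exist even probability measures $\mu_1,\mu_2,\mu_3$ on $\R^2$ with the following properties.
\begin{enumerate}
\item[(i)] $\mu_i$ is the sum of an absolutely continuous measure on $A_i\cup(-A_i)$ and of an absolutely continuous measure on the line $\R\tau_i$. Both densities are at most $Ce^{-|z|^2/4}$, and the first is at least $c$ on $A_i\cap B_1$. The reflection exchanging $A_i$ and $A_j$ exchanges $\mu_i$ and $\mu_j$.
\item[(ii)] If $g_1,g_2,g_3\in L^2(\R^2)$ have zero sum, then $\sum_i\int g_i\,(K*g_i)\le\sum_i\int g_i\,(\mu_i*g_i)$.
\item[(iii)] The function $(\mu_i-K)*1_{A_i}$ does not depend on $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines $\R\tau_i$ cut the plane into the six sectors $S_{jk}=\{s\tau_j-t\tau_k:s,t>0\}$. In these coordinates $K$ is equal to $\kappa(s,t)=e^{-(s^2+st+t^2)/2}/2\pi$. We set
\[
W(s\tau_j-t\tau_k)=\int_s^\infty\!\!\int_t^\infty\kappa(s',t')\,dt'\,ds'\,,\qquad\mu_i=K+\pa_{\tau_j}\pa_{\tau_k}W\,,
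\]
with derivatives in the sense of distributions. Since $\kappa$ is symmetric, $W$ is Lipschitz on $\R^2$ and has all the symmetries of $H$. It has Gaussian decay, so $\mu_i$ has total mass one.

\medskip\noindent{\it Step one}: We prove (i). The sector $S_{jk}$ lies in $A_j\cap(-A_k)$ and is disjoint from $\pm A_i$. In it, $\pa_{\tau_j}=\pa_s$, $\pa_{\tau_k}=-\pa_t$ and $\pa_{\tau_i}=\pa_t-\pa_s$. Hence $\mu_i=\kappa-W_{st}=0$ in $S_{jk}$, while
\begin{align*}
\mu_j=2\kappa-W_{tt}&=\int_s^\infty\Big[(2s'+t)-\Big(t+\frac{s'}2\Big)\Big]\kappa(s',t)\,ds'\\
&=\frac32\int_s^\infty s'\,\kappa(s',t)\,ds'\,.
\end{align*}
This is positive up to the boundary of $S_{jk}$. The density of $\mu_k$ is obtained by exchanging $s$ and $t$.

On the side $\{t=0\}$ the inner normal derivative is $(2/\sqrt3)(\pa_t-\pa_s/2)$. Since $W$ is even across each of the three lines, the singular part of $\nabla^2W$ on a line with normal $n$ is $-m(|z|)\,n\otimes n\,\HH^1$, where
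\begin{align*}
m(s)&=\frac4{\sqrt3}\Big(\int_s^\infty\kappa(s',0)\,ds'-\frac12\int_0^\infty\kappa(s,t')\,dt'\Big)\\
&=\frac2{\sqrt3\,\pi}\int_0^\infty e^{-(s+r)^2/2}\big(1-e^{-3r^2/2}\big)\,dr>0\,.
\end{align*}
Here we substituted $s'=s+r$ and $t'=2r$. The product $(\tau_j\cdot n)(\tau_k\cdot n)$ vanishes on $\R\tau_j$ and $\R\tau_k$, and equals $-3/4$ on $\R\tau_i$. So the singular part of $\mu_i$ is $\frac34m(|z|)\,\HH^1\llcorner\R\tau_i$, and (i) follows.

\medskip\noindent{\it Step two}: We show that $\widehat W\ge0$. In a sector $S$, $W$ is a constant multiple of $K*1_{-S}$, which is a self-similar solution of the heat equation. Thus $\Delta W+z\cdot\nabla W=0$ in $S$, and on $\R^2$
\[
\Delta W+z\cdot\nabla W=-\omega\,,\qquad\omega=\sum_im(|z|)\,\HH^1\llcorner\R\tau_i\,.
\]
An integration by parts gives
\[
-m'(s)=\frac{2\sqrt3}{\pi}\int_0^\infty e^{-(s+r)^2/2}\,r\,e^{-3r^2/2}\,dr\,,
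\]
which is positive and decreasing for $s>0$. Hence $m$ is convex and decreases to zero. By P\'olya's criterion \cite{Polya}, $m(|s|)$ has a nonnegative Fourier transform on $\R$, and so $\widehat\omega\ge0$. The Fourier transform of the equation for $W$ is $\zeta\cdot\nabla\widehat W+(2+|\zeta|^2)\widehat W=\widehat\omega$. For every unit vector $\theta$ this reads
\[
\frac{d}{dr}\Big(r^2e^{r^2/2}\,\widehat W(r\theta)\Big)=r\,e^{r^2/2}\,\widehat\omega(r\theta)\ge0\,.
\]
The function in parentheses vanishes at $r=0$, whence $\widehat W\ge0$.

\medskip\noindent{\it Step three}: Set $\zeta_i=\zeta\cdot\tau_i$, so that $\widehat\mu_i-\widehat K=-\zeta_j\zeta_k\widehat W$. Since $\sum_i\zeta_i=0$ and $\sum_i\widehat g_i=0$, expanding gives
\[
-\zeta_2\zeta_3|\widehat g_1|^2-\zeta_1\zeta_3|\widehat g_2|^2-\zeta_1\zeta_2|\widehat g_3|^2=|\zeta_1\widehat g_2-\zeta_2\widehat g_1|^2\,.
\]
Thus (ii) follows from step two and Plancherel's theorem. Finally, $\pa_{\tau_j}\pa_{\tau_k}1_{A_i}=(\sqrt3/2)\,\de_0$, so that $(\mu_i-K)*1_{A_i}=(\sqrt3/2)\,W$. This is (iii).
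\end{proof}

\subsection{A localized minimality inequality}
We denote by $\mu_i^\s$ the image of $\mu_i$ under $z\mapsto\s z$. It has the properties above with respect to $K_\s$. Given a cut-off function $\psi$ and a bounded map $u$, we set $w=u-Y$ and
\begin{equation}\label{def Q}
Q(u)=-2\int\psi^2\,w\cdot(K_\s*Y)-\iint K_\s(x-y)\,\psi(x)\psi(y)\,w(x)\cdot w(y)\,dx\,dy\,.
\end{equation}

\begin{lemma}\label{lemma local}
Let $\psi\in C^\infty_c(\R^2)$ be nonnegative, constant on $B_{4\rho}$, and with zero normal derivative on the three half-lines bounding the $A_i$. Let $u=(\chi_1,\chi_2,\chi_3)$ take values in $\{e_1,e_2,e_3\}$, and set $d(x)=\dist(x,A_i)$ where $u(x)=e_i$. Then, for $\s\le1$,
\[
Q(u)\ge2\sum_i\int\!\!\int_{A_i}\psi(x)\psi(x+z)\,\chi_i(x)\big(1-\chi_i(x+z)\big)\,d\mu_i^\s(z)\,dx-C\s\int\psi\,d\,,
\]
where $C$ depends on $\rho$ and $\|\psi\|_{C^2}$ only.
\end{lemma}

\begin{proof}
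{\it Step one}: Since $\sum_iw_i=0$, Lemma \ref{lemma cal}(ii)--(iii) gives
\[
Q(u)\ge\sum_i\Big(-2\int\psi^2w_i\,(\mu_i^\s*1_{A_i})-\int\psi w_i\,\big(\mu_i^\s*(\psi w_i)\big)\Big)\,.
\]
If $y-x\in A_i$, then $1_{A_i}(x)(1-1_{A_i}(y))=0$, and therefore
\[
-w_i(x)w_i(y)=\chi_i(x)\big(1-\chi_i(y)\big)-w_i(x)\big(1-1_{A_i}(y)\big)+1_{A_i}(x)\,w_i(y)\,.
\]
Set $\beta_i(x,z)=2(1_{A_i}(x+z)-1_{A_i}(z))$. We insert the last identity in the quadratic term, using that $\mu_i^\s$ is even. In the linear term we use $2\mu_i^\s*1_{A_i}=1+\int\beta_i\,d\mu_i^\s$ and $\sum_iw_i=0$. We find that $Q(u)$ is at least the first term in the statement plus $\int\psi R$, where
\[
R(x)=\sum_iw_i(x)\int\big(\psi(x+z)-\psi(x)\big)\,\beta_i(x,z)\,d\mu_i^\s(z)\,.
\]

\medskip\noindent{\it Step two}: We show that $|R|\le C\s d$. By symmetry let $x\in A_1$ and $u(x)=e_2$. Choose coordinates in which $A_1$ and $A_2$ meet along the positive $x_1$-axis, with $A_1$ above it. Then
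\[
R(x)=-2\sum_{i=1,2}\int_{Z_i}\big(\psi(x+z)-\psi(x)\big)\,d\mu_i^\s(z)\,,
\]
where $Z_1=\{z\in-A_1:x+z\in A_1\}$ and $Z_2=\{z\in A_2:x+z\notin A_2\}$. As $x$ is at distance $d=d(x)$ from $A_2$, the sets $Z_1$ and $Z_2$ lie within distance $d$ of $\pa(-A_1)$ and $\pa A_2$ respectively. By Lemma \ref{lemma cal}(i),
\begin{equation}\label{moments}
\int_{Z_i}|z|\,d\mu_i^\s\le C\s\,,\qquad\int_{Z_i}|z|^2\,d\mu_i^\s\le C\s d\,.
\end{equation}
If $d\ge\rho$, the first bound suffices. If $|x|\le4\rho$, then $\nabla\psi(x)=0$ and the second bound suffices.

In the remaining case $x=(x_1,d)$ with $x_1\ge3\rho$. By \eqref{moments} and Taylor's formula, we may replace $\psi(x+z)-\psi(x)$ by $\nabla\psi(x)\cdot z$ and $Z_i$ by $Z_i\cap B_\rho$. The term $\pa_2\psi(x)z_2$ contributes $O(\s d)$, since $|\pa_2\psi(x)|\le Cd$. Inside $B_\rho$ we have $Z_1=(-A_1)\cap\{z_2>-d\}$ and $Z_2=A_2\cap\{z_2\ge-d\}$. Up to null sets, the reflection $z_1\mapsto-z_1$ exchanges these two sets, and it exchanges $\mu_1^\s$ and $\mu_2^\s$. So the two contributions of $\pa_1\psi(x)z_1$ cancel.
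\end{proof}

\section{An energy inequality for marked tilings}\label{sec energy}

\subsection{Localization at the vertices}
Let $\T$ be marked by $\xi$, and let $\TT=\R^2/\Lambda$. We define $u,u_*:\R^2\to\ell^2(L^\xi)$ by $u=e_a$ on $E_a$ and $u_*=e_a$ on $H_a$. We call $a$ the {\it label} of the points of $E_a$, and set
\[
\chi_a=1_{E_a}\,,\quad w=u-u_*\,,\quad b=1_{\{u\ne u_*\}}\,,\quad d(x)=\min\{1,\dist(x,H_a)\}\ \text{ on }E_a\,.
\]
The functions $b$ and $d$ are periodic, $M=\int_\TT b$, and we let $\hh=\int_\TT d$. Unfolding the sum over the cells gives
\begin{equation}\label{unfold}
\sum_{i=1}^NP^\s(E_i)=\int_\TT\int_{\R^2}K_\s(x-y)\,1_{\{u(x)\ne u(y)\}}\,dy\,dx\,.
\end{equation}

For each vertex $p$ of $\Gamma^\xi$, let $U_p$ be the interior of the union of the three hexagons containing $p$. We fix $L^\xi$-periodic cut-off functions $\psi_p\in C_c^\infty(U_p)$, $\psi_p\ge0$, with $\sum_p\psi_p^2=1$. We take each $\psi_p$ constant near $p$ and with zero normal derivative on $\Gamma^\xi$; these properties survive the usual normalization of a partition of unity. All the bounds on $\psi_p$, and the distance of $\spt\psi_p$ from $\pa U_p$, are uniform in $\xi$. Set $\Omega_p=\{\psi_p\ge1/4\}$. A point belongs to at most six of the $U_p$, so every disk of sufficiently small radius lies in some $\Omega_p$. Fix $r_0\in(0,1)$ such that $\psi_p\ge1/8$ within distance $2r_0$ of $\Omega_p$.

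When working at $p$, we move $p$ to the origin by a rigid motion and rename the three labels at $p$ as $1,2,3$, so that $u_*=Y$ on $U_p$. All the other labels are called {\it foreign}, and $\chi_F$ is the indicator function of the points with a foreign label. Note that $\chi_F\le Cd$ on $\spt\psi_p$. We set $\pi_p(x,y)=1$ if $u(x)\ne u(y)$ and at least one of the two labels is foreign, and $\pi_p(x,y)=0$ otherwise. This function satisfies the triangle inequality. For $r\le r_0$ let
\begin{align*}
D(r)=\frac1{r^3}\sum_p\int_{\Omega_p}\Big[&\sum_{i=1}^3\int_{A_i\cap B_r}\chi_i(x)\big(1-\chi_i(x+z)\big)\,dz\\
&+\int_{B_r}\pi_p(x,x+z)\,dz\Big]dx\,,
\end{align*}
where $p$ runs over the vertices modulo $\Lambda$. This quantity vanishes when $u=u_*$, and plays the role of the tilt-excess. Finally, set
\[
D^*(\s)=\sup_{\s\le r\le r_0}D(r)\,,\qquad\DD=\int_{(0,r_0]}D^*(\s)\,d\nu(\s)\,.
\]
If $\nu$ is $\de$-concentrated and $\de\le1/2$, then
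\begin{equation}\label{DvsDD}
D(r)\le2\DD\qquad\text{for }\de\le r\le r_0\,.
\end{equation}

\subsection{The inequality}

\begin{proposition}\label{prop energy}
If $\de$ is small, $\nu$ is $\de$-concentrated and $\T$ is marked by $\xi$, then
\[
c\,\big(\DD+\hh+|\xi|^2\big)\le\E_\nu(\T)+C\,M^2\,.
\]
\end{proposition}

\begin{proof}
Let $\Delta_\s=\sum_iP^\s(E_i)-NP^\s(H^\xi)$. By \eqref{unfold},
\begin{equation}\label{Delta}
\Delta_\s=-2\int_\TT w\cdot(K_\s*u_*)-\int_\TT\int_{\R^2}K_\s(x-y)\,w(x)\cdot w(y)\,.
\end{equation}
Note that $-w\cdot(K_\s*u_*)=\varphi_a-\varphi_{a'}$ on $H_a\cap E_{a'}$. If $a\ne a'$ and $d(x)$ is small at a point $x$ of this set, then $H_a$ and $H_{a'}$ are adjacent and $x$ is within distance $d(x)$ of their common edge.

\medskip\noindent{\it Step one}: Let $\s\ge r_0$. The functions $\varphi_a$ are then uniformly Lipschitz, so that $|\varphi_a-\varphi_{a'}|\le C(d+|\xi|)$ on $H_a\cap E_{a'}$ by Lemma \ref{lemma hex}(ii). The last term in \eqref{Delta} is at most $\|K_\s\|_\infty\sum_{a\in L^\xi/\Lambda}\|w_a\|_{L^1}^2\le CM^2$. Hence
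\begin{equation}\label{large}
\Delta_\s\ge-C\big(\hh+|\xi|M+M^2\big)\,,\qquad\s\ge r_0\,.
\end{equation}

\medskip\noindent{\it Step two}: Let $\s\le r_0$. We prove that
\begin{equation}\label{small}
\s^{-1}\Delta_\s\ge c\,D^*(\s)-C\big(\hh+|\xi|M\big)\,.
\end{equation}
We insert $1=\sum_p\psi_p(x)^2$ in the first term of \eqref{Delta}, and
\[
1=\sum_p\psi_p(x)\psi_p(y)+\frac12\sum_p|\psi_p(x)-\psi_p(y)|^2
\]
in the second one, as in the IMS localization formula. The last sum produces an error of at most $C\int_\TT\int K_\s(x-y)|x-y|^2\,b(x)b(y)$. By symmetry, at the cost of a factor $2$ we may restrict this integral to the pairs with $\dist(y,\Gamma^\xi)\le\dist(x,\Gamma^\xi)$. Since $\dist(x,\Gamma^\xi)\le d(x)$ when $b(x)=1$, the integral in $y$ is then at most $C\s d(x)$. So the error is at most $C\s\hh$.

What remains is a sum over $p$ of expressions like \eqref{def Q}, with $\psi=\psi_p$ and with $K_\s*u_*$ in place of $K_\s*Y$. In a fixed neighborhood of $\spt\psi_p$, the components of $K_\s*(u_*-Y)$ and their gradients are $O(\s^2)$. On the edge between $H_i$ and $H_j$, the $i$-th and $j$-th components differ by $O(\s^2|\xi|)$, by Lemma \ref{lemma hex}(ii) and the symmetry of $Y$. Hence $|w\cdot K_\s*(u_*-Y)|\le C\s^2(d+|\xi|b)$ on $\spt\psi_p$. Denoting by $Q_p$ the functional \eqref{def Q} at $p$, we get
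\begin{equation}\label{sumQ}
\Delta_\s\ge\sum_pQ_p(u)-C\s\big(\hh+|\xi|M\big)\,.
\end{equation}

We next remove the foreign labels. For $j=1,2,3$, let $u^j$ be obtained from $u$ by changing every foreign label into $j$. For $v=u$ and $v=u^j$,
\begin{align*}
Q_p(v)={}&\iint K_\s(x-y)\psi_p(x)\psi_p(y)\big(1_{\{v(x)\ne v(y)\}}-1_{\{Y(x)\ne Y(y)\}}\big)\\
&+2\iint K_\s(x-y)\psi_p(x)\big(\psi_p(y)-\psi_p(x)\big)\,(v-Y)(x)\cdot Y(y)\,.
\end{align*}
In passing from $u$ to $u^j$, the second line changes by at most $C\s\int\psi_p\chi_F\le C\s\hh$. Moreover
\[
\sum_{j=1}^3\big(1_{\{u(x)\ne u(y)\}}-1_{\{u^j(x)\ne u^j(y)\}}\big)\ge\pi_p(x,y)\,.
\]
Therefore
\[
3\,Q_p(u)\ge\sum_jQ_p(u^j)+\iint K_\s(x-y)\psi_p(x)\psi_p(y)\,\pi_p(x,y)-C\s\hh\,.
\]
We apply Lemma \ref{lemma local} to each $u^j$. The distance function of that lemma is at most $Cd$ on $\spt\psi_p$, and the $i$-th component of $u^j$ is $\chi_i$ when $j\ne i$. By the lower bound in Lemma \ref{lemma cal}(i), it follows that $\sum_pQ_p(u)\ge c\,\s\widetilde D-C\s\hh$. Here $\widetilde D$ is defined as $D(\s)$, with the integration extended to all the pairs $x$, $x+z$ within distance $2r_0$ of $\Omega_p$.

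Given $r\in[\s,r_0]$, let $q=\lceil r/\s\rceil$ and divide the segment from $x$ to $x+z$ into $q$ equal parts. Both integrands in $D(r)$ are subadditive along the segment. The subdivision gives a factor $q$, and the substitution $z\mapsto z/q$ a factor $q^2$. As $q\s\le2r$, we find $D(r)\le8\widetilde D$. Together with \eqref{sumQ}, this proves \eqref{small}.

\medskip\noindent{\it Step three}: We show that
\begin{equation}\label{height}
\hh\le C\big(r\,D(r)+r^{-2}M^2\big)\,,\qquad r\le r_0\,.
\end{equation}
Let $x\in\Omega_p$ have label $i\in\{1,2,3\}$, with $x\notin A_i$. Then $\dist(x,A_i)\ge c\,d(x)$, so the set of those $z\in A_i\cap B_r$ with $x+z\notin A_i$ has area at least $c\,r\min\{d(x),r\}\ge c\,r^2d(x)$. For such $z$ one has $1\le(1-\chi_i(x+z))+b(x+z)$. If $x$ has a foreign label, then $1\le\pi_p(x,x+z)+b(x+z)$ for every $z\in B_r$. Integrating in $z$ and in $x\in\{b=1\}$, and summing over $p$, we get $c\,r^2\hh\le r^3D(r)+CM^2$.

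\medskip\noindent{\it Step four}: We integrate \eqref{large} and \eqref{small} against $\nu$ and use Lemma \ref{lemma hex}(i), to find
\[
\E_\nu(\T)\ge c\,\big(\DD+|\xi|^2\big)-C\big(\hh+|\xi|M+M^2\big)\,.
\]
By \eqref{DvsDD} and \eqref{height}, $\hh\le C(r\DD+r^{-2}M^2)$ for $\de\le r\le r_0$. We conclude by fixing $r$ small, taking $\de\le r$, and applying Young's inequality to $|\xi|M$.
\end{proof}

\section{Improved convergence for nonlocal tilings}\label{sec ic}
In this section we prove Theorem \ref{thm ic}, passing to subsequences without further notice.

\subsection{Convergence in $L^1$}
We prove statement (i).

\medskip\noindent{\it Step one}: Fix $r>0$. If $\s\le\de_k$ and $j=\lceil r/\s\rceil$, then by \eqref{subadd}
\[
\frac{P^\s(E)}\s\ge\frac{P^{j\s}(E)}{j\s}=\frac{P^r(E)}r+o(1)\,,
\]
uniformly in $\s$ and in the set $E$ of unit area. By Lemma \ref{lemma hex}(i),
\begin{equation}\label{fixed r}
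\limsup_{k\to\infty}\sum_{i=1}^N\frac{P^r(E_i^k)}r\le c_0\,N\,P(H)\,,\qquad\forall r>0\,.
\end{equation}
If $\lambda\in\Lambda_k\setminus\{0\}$, almost every line parallel to $\lambda$ meets $E_i^k$ in a set of length at most $|\lambda|$. Thus $P^r(E_i^k)\ge1-c_0|\lambda|/r$, and \eqref{fixed r} with $r$ small gives $|\lambda|\ge c$. Since $\Lambda_k$ has covolume $N$, we may assume that $\Lambda_k=G_k\Lambda$ for a lattice $\Lambda$ and linear maps $G_k\to{\rm Id}$.

\medskip\noindent{\it Step two}: Let $n$ be as in Proposition \ref{prop hales} for $\Lambda$ and $B=NP(H)$. The cells of $\T_k$ project to a partition of $\R^2/n\Lambda_k$ into $n^2N$ sets of unit area. If $\overline E$ is the projection of a cell $E$, then
\[
P^r(E)=P^r(\overline E)+I_k^r(E)\,,\qquad I_k^r(E)=\sum_{\lambda\in n\Lambda_k\setminus\{0\}}\int_E\int_{E+\lambda}K_r(x-y)\,.
\]
By \eqref{fixed r} and \eqref{bbm}, after identifying the tori through $G_k$, these partitions converge in $L^1$ to a partition of $\R^2/n\Lambda$. Its cells have unit area and perimeter at most $B$, and the sum of their perimeters is at most $n^2NP(H)$. By Proposition \ref{prop hales} the limit is a regular honeycomb, which we may take to be $\{a+H\}_{a\in L^0}$. It is invariant under $\Lambda$, so $\Lambda\subset L^0$. As the bound in \eqref{fixed r} is attained by the limit when $r\to0$,
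\begin{equation}\label{no split}
\lim_{r\to0}\limsup_{k\to\infty}r^{-1}I_k^r(E_i^k)=0\,.
\end{equation}

\medskip\noindent{\it Step three}: Let $H'$ be a planar hexagon projecting to the limit of $\overline{E_i^k}$. The sets $(E_i^k+\lambda)\cap H'$, $\lambda\in n\Lambda_k$, are disjoint and cover $H'$ up to a set of measure $o(1)$. Together with that set they form a partition of $H'$. Write $\pi(x,y)=1$ if $x$ and $y$ lie in different members of it, and $\pi(x,y)=0$ otherwise. Since $H'$ is convex, we can divide segments into $\lceil2/r\rceil$ equal parts, as in the proof of \eqref{small}, and obtain
\[
\iint_{H'\times H'}\pi\le\frac Cr\iint_{H'\times H'}K_r(x-y)\,\pi(x,y)\le\frac Cr\,\big(I_k^r(E_i^k)+o(1)\big)\,.
\]
By \eqref{no split} the left-hand side tends to zero. So one translate $E_i^k+\lambda_k$ converges to $H'$ in $L^1$. After a small rotation, $G_kL^0=L^{\xi_k}$ with $\xi_k\to0$. This gives a marking with $M_k\to0$.

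\medskip\noindent{\it Step four}: Fix $\theta\in C_c^\infty(\R^2;\R^2)$ with $\theta(x)=x$ on $B_1$. Near the origin, the maps $y\mapsto\sum_{a\in L^{\xi_k}/\Lambda_k}\int_{E_a+y}\theta(x-a)\,dx$ converge in $C^1$ to $y\mapsto Ny$. So we can translate $\T_k$ by a vanishing amount and achieve
\begin{equation}\label{centered}
\sum_{a\in L^{\xi_k}/\Lambda_k}\int(1_{E_a}-1_{H_a})\,\theta(x-a)\,dx=0\,.
\end{equation}

\subsection{The normal displacement}
We prove statement (ii). We drop the index $k$ and let constants depend on the sequence. By Proposition \ref{prop energy},
\begin{equation}\label{basic}
\DD+\hh+|\xi|^2\le C\,M^2\,.
\end{equation}
Hence the sets $E_a\cap H_{a'}$ with $H_a$, $H_{a'}$ distinct and not adjacent have total measure $O(M^2)$ per period.

Let $e$ be an edge. Call $1$ the label of the hexagon into which $n_e$ points, and $2$ the label on the other side. For $t\le1$, the points of $E_2\cap H_1$ at distance more than $t$ from $e$ have measure at most $\hh/t$. Take $t=\lambda M$, with $\lambda>0$ fixed. We see that $M^{-1}1_{E_2\cap H_1}$ converges to a measure on $e$ which gives mass at most $C/\lambda+C\lambda|J|$ to any finite union of intervals $J$. This measure is therefore absolutely continuous, with a density $f_e^+$. In the same way $M^{-1}1_{E_1\cap H_2}$ converges to a density $f_e^-$. No mass is lost, so $\sum_e\int_e(f_e^++f_e^-)=1$, and \eqref{weak} holds with $f_e=f_e^+-f_e^-$.

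We need to exclude cancellation between $f_e^+$ and $f_e^-$. Work at a vertex $p$ of $e$. The half-plane $\{z\cdot n_e>0\}$ is the union of $A_1$ and $-A_2$. Now $\chi_1(x)\chi_2(x+z)$ is bounded both by $\chi_1(x)(1-\chi_1(x+z))$ and by $\chi_2(x+z)(1-\chi_2(x))$. So, whenever the $r$-neighborhood of a set $U$ lies in $\Omega_p$,
\begin{equation}\label{order}
\int_U\int_{B_r\cap\{z\cdot n_e>0\}}\chi_1(x)\,\chi_2(x+z)\,dz\,dx\le r^3D(r)\,.
\end{equation}
If $x\in E_1\cap H_2$ and $y\in E_2\cap H_1$, then $(y-x)\cdot n_e>0$. Dividing \eqref{order} by $M^2$ and using \eqref{DvsDD} and \eqref{basic}, we obtain, for every short interval $J\subset e$ and every small $r$,
\[
\iint_{\{s,t\in J\,,\ |s-t|<r\}}f_e^-(s)\,f_e^+(t)\,ds\,dt\le C\,r^3\,.
\]
Divide by $r$ and let $r\to0$. By the Lebesgue differentiation theorem and Fatou's lemma, $f_e^+f_e^-=0$ a.e. This gives the first identity in \eqref{constraints}. The third one follows from $|E_a|=|H_a|$. Finally, the limit of \eqref{centered} is
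\[
0=\sum_a\int_{\pa H_a}(\ff\cdot n_a)\,(x-a)=\sqrt3\,\ell_0\sum_e\int_e\ff\,,
\]
because the centers of adjacent cells differ by $\sqrt3\,\ell_0$ times the normal to their common edge.

\subsection{Linearization of the first variation}
We prove statement (iii), again dropping $k$. The flow of $X$ preserves areas and commutes with $\Lambda$, so it maps $N$-periodic tilings to $N$-periodic tilings. For small $|t|$ and $j=1,2$,
\begin{equation}\label{flow}
\big|\pa_t^j\,K_\s\big(\Phi_t(y)-\Phi_t(x)\big)\big|\le C\,K_{2\s}(y-x)\,.
\end{equation}
By \eqref{subadd} we can differentiate under the integral sign. The derivative of the deficit at $t=0$ is $\int\s^{-1}V_\s(u)\,d\nu$, where
\[
V_\s(u)=\int_\TT\int_{\R^2}\big(X(y)-X(x)\big)\cdot\nabla K_\s(y-x)\,1_{\{u(x)\ne u(y)\}}\,.
\]
We have $V_\s(u_*)=-2\sum_a\int_{\pa H_a}\varphi_a\,X\cdot n_a$. By Lemma \ref{lemma hex}(ii) and \eqref{basic}, $\int\s^{-1}V_\s(u_*)\,d\nu=o(M)$. So it suffices to study $V_\s(u)-V_\s(u_*)$. We repeatedly use the bound
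\begin{equation}\label{crude}
\big|1_{\{u(x)\ne u(y)\}}-1_{\{u_*(x)\ne u_*(y)\}}\big|\le b(x)+b(y)\,.
\end{equation}
It gives $|V_\s(u)-V_\s(u_*)|\le CM$. Hence, for any fixed $r_1>0$, the scales $\s>r_1$ contribute $o(M)$.

\medskip\noindent{\it Step one}: Write $\bar x=(x+y)/2$ and $z=(y-x)/\s$. By Taylor's formula the kernel of $V_\s$ is
\[
\s^{-2}\Big(F(\bar x,z)+O\big(\s^2|z|^4K(z)\big)\Big)\,,\qquad F(\bar x,z)=-K(z)\,z\cdot\nabla X(\bar x)z\,.
\]
By \eqref{crude} the remainder contributes $O(\s^2M)$. The function $F$ is even in $z$ and vanishes for $\bar x$ near the vertices. Fix $r_1\le r_0/5$ small. By a partition of unity in $\bar x$, we split $F$ into finitely many pieces per period, each supported in a disk $B_{q,r_1}$ with the following properties: $B_{q,10r_1}\subset\Omega_p$ for some $p$, and, up to renaming the labels at $p$, this larger disk is at distance at least $c$ from $A_3$. In it $\chi_3\le Cd$, and $u_*$ is the partition into the labels $1$ and $2$ determined by a line, with normal $n$ pointing to $A_1$. We keep calling $F$ one such piece. The pairs with $|x-y|>r_1$ contribute $O(\s^2M)$, and can be removed or restored at will.

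\medskip\noindent{\it Step two}: For $x,y$ in the larger disk with $(y-x)\cdot n>0$, write
\[
1_{\{u(x)\ne u(y)\}}=\chi_1(y)-\chi_1(x)+\varepsilon(x,y)\,.
\]
The same identity holds for $u_*$ with $\varepsilon=0$. Checking the possible pairs of labels,
\[
0\le\varepsilon(x,y)\le2\big(\chi_1(x)\chi_2(y)+|\chi_3(y)-\chi_3(x)|+\pi_p(x,y)\big)\,.
\]
We claim that, for $\s\le r\le r_1$,
\begin{equation}\label{eps}
\int_{B_{q,2r_1}}\int_{B_r\cap\{h\cdot n>0\}}\varepsilon(x,x+h)\,dh\,dx\le C\,r^3\big(D^*(\s)+\hh\big)\,.
\end{equation}
The first and third terms are controlled by \eqref{order} and by the definition of $D(r)$. For the second term, take a cut-off function $\eta$ supported in $B_{q,4r_1}$ and equal to $1$ on $B_{q,3r_1}$. For $h\in A_3\cap B_{5r}$,
\begin{align*}
\int\eta\,|\chi_3(x+h)-\chi_3(x)|={}&2\int\eta\,\chi_3(x)\big(1-\chi_3(x+h)\big)\\
&+\int\big(\eta(x-h)-\eta(x)\big)\chi_3(x)\,,
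\end{align*}
and the last integral is at most $Cr\hh$. So the integral of the left-hand side over $h\in A_3\cap B_{5r}$ is at most $Cr^3(D(5r)+\hh)$. An arbitrary $h\in B_r$ can be written as $(h+h')-h'$ with $h'\in B_{3r\tau_3,r}$, and then both $h'$ and $h+h'$ lie in $A_3\cap B_{5r}$. The triangle inequality and an average over $h'$ give \eqref{eps}.

Since $|F|\le Ce^{-|z|^2/4}$, summing \eqref{eps} over $r=\min\{j\s,r_1\}$, $j=1,2,\dots$, shows that $\varepsilon$ contributes $O(\s(D^*(\s)+\hh))$ to $V_\s(u)-V_\s(u_*)$.

\medskip\noindent{\it Step three}: With $w_1=1_{E_1}-1_{H_1}$, the remaining term is
\begin{align*}
\s^{-2}&\iint F(\bar x,z)\,{\rm sign}(z\cdot n)\,\big(w_1(y)-w_1(x)\big)\,dx\,dy\\
&=2\int w_1(y)\int F\Big(y-\frac{\s z}2,z\Big)\,{\rm sign}(z\cdot n)\,dz\,dy\\
&=-\s\int w_1\Div J+O(\s^2M)\,,
\end{align*}
where $J(x)=\int F(x,z)\,{\rm sign}(z\cdot n)\,z\,dz$. The term of order zero vanishes because $F$ is even in $z$.

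We divide by $\s M$ and integrate against $\nu$ over $\s\le r_1$. By \eqref{basic} all the errors tend to zero. By \eqref{weak} the main term tends to $\int_ef_e\Div J$, where $e$ is the edge between $H_1$ and $H_2$, oriented so that $n_e=n$. We now add up the pieces of $F$. In the coordinates $(t_e,n_e)$ near $e$, a Gaussian integration gives
\[
J=-2c_0\,\big(\pa_1X_2+\pa_2X_1\,,\ \pa_1X_1+2\pa_2X_2\big)\,.
\]
Since $\Div X=0$, we get $\Div J=-2c_0\,\pa_1^2X_2$. This completes the proof of Theorem \ref{thm ic}.\qed

\section{An application of the improved convergence theorem}\label{sec app}
We now prove Theorem \ref{thm main}. Let $I(\nu)\le0$ be the infimum of $\E_\nu$ over all $N$-periodic tilings. It is finite, since $P_\nu\ge0$.

\begin{lemma}\label{lemma rigid}
In the situation of Theorem \ref{thm ic}{\rm(i)}, with the normalization \eqref{centered}, it is impossible that $M_k>0$ for every $k$ and $\E_{\nu_k}(\T_k)-I(\nu_k)=o(M_k^2)$.
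\end{lemma}

\begin{proof}
Suppose otherwise, and let $\ff$ be given by Theorem \ref{thm ic}(ii).

\medskip\noindent{\it Step one}: Let $X_k$ be as in Theorem \ref{thm ic}(iii). By \eqref{flow} and \eqref{subadd}, the function $t\mapsto\E_{\nu_k}(\Phi^k_t(\T_k))$ has uniformly bounded second derivative near $t=0$. It is bounded below by $I(\nu_k)$, and exceeds this value by $o(M_k^2)$ at $t=0$. So its derivative at $t=0$ is $o(M_k)$.

We take $X=(\nabla\Psi)^\perp$, where $\Psi$ is the periodization of a smooth function supported in a small disk, centered either at an interior point of an edge or at a vertex $p$. In the second case we require
\[
\Psi(x)=\gamma_0+\gamma_1\cdot(x-p)+\gamma_2\,|x-p|^2/2
\]
near $p$. The fields $X_k$ are obtained by translating this function and periodizing it with respect to $\Lambda_k$. As $X\cdot n_e=\Psi'$, we find
\[
\sum_e\int_ef_e\,\Psi'''=0\,.
\]
By the first choice of $\Psi$, each $f_e$ is a polynomial of degree at most two. For the second choice, orient the three edges at $p$ away from $p$; reversing an edge changes the signs of $f_e$ and $f_e''$, but not that of $f_e'$. Integrating by parts,
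\[
\sum_{e\ni p}\big(\gamma_2\,f_e(p)-(\gamma_1\cdot t_e)\,f_e'(p)+\gamma_0\,f_e''\big)=0\,.
\]
Since $\gamma_0,\gamma_1,\gamma_2$ are arbitrary,
\begin{equation}\label{vertex}
\sum_{e\ni p}f_e(p)=0\,,\qquad\sum_{e\ni p}f_e''=0\,,\qquad\text{$f_e'(p)$ is the same for the three edges}\,.
\end{equation}

\medskip\noindent{\it Step two}: Let $F_e=\int_ef_e$. By \eqref{constraints}, the sum of $F_e$ around each hexagon vanishes. So there is a function $\phi$ on the vertices such that $F_e$ is the increment of $\phi$ along $e$. As $F_e$ is periodic, $\phi$ is the sum of a periodic function and of a linear function $p\mapsto\gamma\cdot p$. The normals to the three edges leaving a vertex have zero sum, so the periodic part does not contribute to $\sum_eF_en_e$. Hence, by \eqref{constraints},
\[
0=\sum_eF_e\,n_e=\ell_0\sum_e(\gamma\cdot t_e)\,n_e=\frac{3N\ell_0}2\,\gamma^\perp\,.
\]
Thus $\phi$ is periodic. Integrating by parts on each edge and using \eqref{vertex},
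\[
\sum_e\int_e(f_e')^2=-\sum_p\sum_{e\ni p}f_e(p)f_e'(p)-\sum_ef_e''\,F_e=\sum_p\phi(p)\sum_{e\ni p}f_e''=0\,.
\]
So each $f_e$ is constant, and then
\[
\ell_0\sum_ef_e^2=\sum_ef_e\,F_e=-\sum_p\phi(p)\sum_{e\ni p}f_e(p)=0\,.
\]
This contradicts the first identity in \eqref{constraints}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
{\it Step one}: We show that $I(\nu)=0$ if $\de$ is small. Otherwise there are $\de_k$-concentrated measures $\nu_k$, with $\de_k\to0$, such that $I(\nu_k)<0$. Choose $\T_k$ with $\E_{\nu_k}(\T_k)\le(1-1/k)\,I(\nu_k)$, and mark it by Theorem \ref{thm ic}(i). Proposition \ref{prop energy} gives $M_k^2\ge c\,|I(\nu_k)|$ for large $k$. Hence $M_k>0$ and
\[
\E_{\nu_k}(\T_k)-I(\nu_k)\le\frac{|I(\nu_k)|}k=o(M_k^2)\,,
\]
against Lemma \ref{lemma rigid}.

\medskip\noindent{\it Step two}: If the theorem fails, there are $\de_k$-concentrated measures $\nu_k$, with $\de_k\to0$, and tilings $\T_k$ with $\E_{\nu_k}(\T_k)<\alpha(\T_k)^2/k$. By step one $I(\nu_k)=0$, so that $\alpha(\T_k)>0$. Since $\alpha\le2N$, Theorem \ref{thm ic}(i) applies. By Proposition \ref{prop energy},
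\[
\alpha(\T_k)^2\le C\big(M_k^2+|\xi_k|^2\big)\le C\,M_k^2+\frac Ck\,\alpha(\T_k)^2\,.
\]
Thus $\alpha(\T_k)\le CM_k$ for large $k$. So $M_k>0$ and $\E_{\nu_k}(\T_k)=o(M_k^2)$, again against Lemma \ref{lemma rigid}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop hales}}\label{app}
Recall that $P(H)=2\sqrt[4]{12}$. We use the following two results of Hales \cite[Theorems 2 and 3]{Hales}.
\begin{enumerate}
\item[(a)] If $F_1,\dots,F_m\subset\R^2$ are disjoint bounded sets of unit area and $F_0$ is the complement of their union, then $\frac12\sum_{j=0}^mP(F_j)\ge\sqrt[4]{12}\,m$.
\item[(b)] Let a flat torus of area at least $1$ be divided into finitely many simply connected regions $R_j$ by finitely many rectifiable arcs, meeting at vertices of degree two or three. Then the total length of the arcs is at least $\sqrt[4]{12}\sum_j\min\{1,|R_j|\}$. Equality holds only if every $R_j$ is a regular hexagon of unit area.
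\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop hales}]
{\it Step one}: We prove the inequality, with $B+1$ in place of $B$. Fix a basis $\lambda_1,\lambda_2$ of $\Lambda$, and let $F\subset\R^2/n\Lambda$ have unit area and $P(F)\le B+1$. The closed geodesics parallel to $\lambda_1$ form a family of width proportional to $n$. By slicing, those meeting $F$ in a set of positive length form a family of width at most $(B+1)/2+1/(n|\lambda_1|)$. The same holds for $\lambda_2$. For $n$ large we can thus cut the torus along two geodesics on which $F$ has zero trace, and lift $F$ to a bounded planar set with the same area and perimeter.

Lifting all the $F_j$ gives a periodic tiling of the plane. We apply (a) to a block of $q\times q$ periods, whose union has perimeter $O(q)$, and let $q\to\infty$. This gives $\sum_jP(F_j)\ge mP(H)$.

\medskip\noindent{\it Step two}: Assume that equality holds. A modification in a small disk which decreases the total perimeter, followed by a volume-fixing variation \cite[Section 29.6]{Maggi}, keeps the perimeter of each cell below $B+1$. By step one, the partition is therefore an almost-minimizing cluster in the sense of \cite{CLM}. By the structure theorem for such clusters (\cite[Section 5.1]{CLM}, \cite[Section 30.3]{Maggi}), its boundary consists of finitely many $C^{1,1}$ curves meeting in threes at $120$ degrees.

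By step one, each connected component of a cell is a planar domain. If one of them had a hole, we could translate the content of the hole until it first touches the rest of the boundary. This would give another case of equality, with a singularity not allowed by the structure theorem. So all the components are simply connected. They have area at most $1$, so equality holds in (b). Hence each of them is a regular hexagon of unit area.
\end{proof}

\end{document}
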